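# Vacuum Polarization at Large Loop Order Using Quantum Mechanical Path Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum polarization of the four-dimensional scalar model $\frac g2\psi^2\phi$ with one $\psi$ loop and any number $n$ of internal massless $\phi$ lines. We prove an exact asymptotic formula for the sum of these graphs as $n\to\infty$, including the power of $n$, the constant and the momentum dependence. The formula holds for any number of external lines, in infinite volume and without cutoff. The series is Borel summable to the world-line path integral at small imaginary coupling.

## 1 Introduction

Dittrich [1] derived the one-loop amplitudes of the model $\mathcal L'=\frac g2\psi^2\phi$ from a single-particle path integral, and from them the vacuum polarization and its spectral representation. Here we keep the single $\psi$ loop but allow arbitrarily many internal $\phi$ lines. This is the quenched theory. We prove that its $N$-point amplitude with $n$ internal lines behaves as
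$$
\text{const}\cdot n!\,n^{N+1/2}\Big(\frac{g^2}{Am^2}\Big)^n\prod_{i=1}^N F(k_i/m).
$$
The number $A$, the form factor $F$ and the constant are all expressed through one radial function. The precise statement is Eq. (30).

The all-order world-line representation goes back to Feynman [2]. Multiloop techniques were developed by Schmidt and Schubert [3]; see Ref. [4] for later work. For the present model, Gies, Sánchez-Guillén and Vázquez [5] evaluated the quenched path integral numerically at zero momentum and imaginary coupling. Rosenfelder and Schreiber [6] argued that the quenched series diverges with terms of one sign. Chen and Rosen [7] constructed the renormalized self-interaction of an open path and found the exponential rate of its upper tail.

Formulas of the above type are predicted by Lipatov's saddle-point method [8], which has recently been compared with very high orders of three-dimensional $\phi^3$ theory [9]. The rigorous results of Refs. [10] give the exponential rate for $\phi^4$ theory below four dimensions, and an upper bound in four. I know of no earlier proof of the power, the constant or the momentum dependence for the present model.

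## 2 Quenched Vacuum Polarization in the Model $\mathcal L'=\frac g2\psi^2\phi$

We work in Euclidean space with massless $\phi$, and set the $\psi$ mass $m$ to 1 until the end. Put
$$
\kappa=(4\pi)^{-2},\quad p_t(x)=\kappa t^{-2}e^{-x^2/4t},\quad D_\epsilon=\int_\epsilon^\infty p_t\,dt,\quad D=D_0=\frac1{4\pi^2x^2}. \tag{1}
$$
The same letters denote the convolution operators.

Let $E_T$ be the normalized average over loops $x(0)=x(T)=0$ with weight $e^{-\int\dot x^2/4}$, and let $L_T=T^{-1}\int_0^T\delta_{x(t)}dt$. For real momenta with $\sum k_i=0$, put $\Phi_k(L)=\prod_{i=1}^N\int e^{ik_ix}L(dx)$. This quantity is translation invariant, and $|\Phi_k|\le1$. Without the momentum delta function, the one-loop formula of Ref. [1] reads
$$
\Gamma_N(k)=\frac{\kappa g^N}{2}\int_0^\infty dT\,T^{N-3}e^{-T}E_T[\Phi_k(L_T)]. \tag{2}
$$

Internal lines are generated by averaging $e^{g\int\phi(x(t))dt}$ over a Gaussian field with covariance $D_\epsilon$. We take the squared bare mass to be $1-\kappa g^2\log(\epsilon M^2)$, where $M>0$ labels the renormalization scheme. For a time interval $I$ define
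$$
S^\epsilon(I)=\frac12\int_I\!\int_I D_\epsilon(x(s)-x(t))\,ds\,dt+\kappa|I|\log\epsilon, \tag{3}
$$
and write $S_T^\epsilon$ when $I$ is the whole loop. We shall see that $S_T=\lim_{\epsilon\to0}S^\epsilon_T$ exists. With $\tilde S_T=S_T+\kappa T\log M^2$, the quenched series is $\Gamma_N=g^N\sum_n g^{2n}\Gamma_{N,n}$, where
$$
\Gamma_{N,n}(k)=\frac{\kappa}{2\,n!}\int_0^\infty dT\,T^{N-3}e^{-T}E_T\big[\tilde S_T^{\,n}\,\Phi_k(L_T)\big]. \tag{4}
$$
This is the sum of all renormalized $(n+1)$-loop graphs with one $\psi$ loop. Throughout, $N\ge2$ and $n\ge1$. We write $\|\cdot\|_q$ for the $L^q$ norm on path space, and $C$ for constants that may change from line to line.

**Removing the cutoff.** We claim that for $0<\epsilon'<\epsilon\le1$ and $q\ge2$,
$$
\|S^\epsilon\|_q\le Cq,\qquad \|S^{\epsilon'}-S^\epsilon\|_q\le Cq(\epsilon q)^{1/4}. \tag{5}
$$
This holds both for a free path of duration $\ell\le2$ and for the loop with $T=1$.

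For the free path, the mean of $S^\epsilon$ is $\kappa[(\ell+\epsilon)\log(\ell+\epsilon)-\epsilon\log\epsilon-\ell]$, which lies within $C\epsilon^{1/2}$ of its limit. We treat the fluctuation by a martingale representation, as in Ref. [11]. The centered part of $S^{\epsilon'}-S^\epsilon$ is the Itô integral
$$
\int_0^\ell dx(t)\cdot\int_0^tds\int_t^\ell du\;\nabla\big(p_{u-t}*(D_{\epsilon'}-D_\epsilon)\big)(x(t)-x(s)).
$$
For $\vartheta\in\{0,\frac14\}$ and $z=x(t)-x(s)$, the innermost integral is bounded by
$$
\int_0^\infty\min(u,\epsilon)\,|\nabla p_u(z)|\,du\le C\epsilon^\vartheta|z|^{-1-2\vartheta}.
$$
For $0<a<2$ we have $\sup_zE|z+x(s)|^{-a}\le Cs^{-a/2}$. Time ordering therefore gives
$$
E\Big(\int_0^2|x(s)|^{-a}ds\Big)^q\le \frac{C^q\,q!}{\Gamma(1+q-qa/2)},
$$
so this integral has $L^q$ norm at most $Cq^{a/2}$. The Burkholder–Davis–Gundy inequality, whose constant is $C\sqrt q$, now bounds the Itô integral by $Cq(\epsilon q)^\vartheta$. Since $S^{\epsilon=1}$ is bounded, (5) follows.

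For the loop, divide the circle into three equal arcs. Then $S^\epsilon_1=\sum_{j\bmod3}[S^\epsilon(I_j\cup I_{j+1})-S^\epsilon(I_j)]$. The increments on two adjacent arcs have density at most 9 relative to a free path, so (5) carries over.

Brownian scaling gives
$$
S_T^\epsilon\overset{\rm law}=T\big(S_1^{\epsilon/T}+\kappa\log T\big), \tag{6}
$$
jointly with dilation of the loop by $\sqrt T$. Using $D_\epsilon\le\kappa/\epsilon$ when $T<\epsilon$, we obtain
$$
\|S_T^\epsilon\|_q\le CT(q+|\log T|) \tag{7}
$$
for all $T$ and all $\epsilon\le1$. By dominated convergence, (4) is finite and is the limit of the regularized graphs.

**Borel summation.** For $T\ge1$, cut the loop into an even number of equal pieces $I_j$ with lengths in $[\frac12,1]$. Since $D>0$, we have $S_T\ge\sum_jS(I_j)$. Apply the Schwarz inequality to the two halves of the loop. Each half has density at most 4 relative to a free path, for which the $S(I_j)$ are independent. By (5), and by (7) for $T\le1$,
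$$
E_T\,e^{-\lambda\tilde S_T}\le Ce^{C\lambda T}\qquad\text{for small }\lambda\ge0. \tag{8}
$$
Hence, with $z=-g^2$, the function
$$
\frac\kappa2\int_0^\infty dT\,T^{N-3}e^{-T}E_T\big[(e^{-z\tilde S_T}-1)\Phi_k(L_T)\big] \tag{9}
$$
is analytic in a half-disc $\operatorname{Re}z>0$, $|z|<z_0$.

The $n$th Taylor remainder of $e^{-z\tilde S}$ is at most $|z\tilde S|^n(1+e^{-\tilde S\operatorname{Re}z})/n!$. For small $z_0$, the last factor has $L^2$ norm at most $Ce^{T/2}$. Using (7) and $(n+|\log T|)^n\le(2n)^ne^{|\log T|/2}$, we find that the $n$th remainder of (9) is at most $C^nn!\,|z|^n$. By the Nevanlinna–Sokal theorem [12], analyticity and this uniform bound imply that *(9) is the Borel sum of $\sum_{n\ge1}g^{2n}\Gamma_{N,n}$ at small imaginary $g$.*

**The classical solution.** The large orders are governed by the equation
$$
-\Delta Q+Q=UQ,\qquad U=DQ^2,\qquad x\in\mathbb R^4. \tag{10}
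$$
We use the following known facts [13].

(a) Equation (10) has a unique positive radial solution in $H^1$. It is smooth and decays exponentially, as do its derivatives.

(b) Put $A=\int Q^2$ and $\mathcal E(\mu)=\frac12\langle\mu,D\mu\rangle$. Then
$$
A\,\mathcal E(u^2)\le\int u^2\int|\nabla u|^2. \tag{11}
$$
For $u\ge0$, equality holds only for multiples of translates and dilates of $Q$. Moreover $\int|\nabla Q|^2=\mathcal E(Q^2)=A$.

(c) With $H=-\Delta+1-U$, the kernel of $L_+=H-2QDQ$ is spanned by the four functions $\partial_iQ$.

The operator $H$ is nonnegative and has the simple isolated eigenvalue 0, with eigenfunction $\chi=Q/\sqrt A$. Let $P$ be the projection onto $\chi$, and let $R$ be the inverse of $H$ on $\chi^\perp$, with $R\chi=0$. Set
$$
\rho=\chi^2,\quad F(k)=\int e^{ikx}\rho\,dx,\quad I_0=\int Q^4,\quad I_2=\int x^2Q^4,\quad\omega=\frac{I_0}{4A}. \tag{12}
$$
Then $U=AD\rho$, $\langle U,\rho\rangle=2$ and $A\mathcal E(\rho)=1$.

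Now rescale every loop in (4) to duration $n$. Put $X=AS_n/n^2$ and $y=\kappa\log(TM^2/n)$. By (6),
$$
\Gamma_{N,n}(k)=\frac{\kappa\,n^n}{2\,n!\,A^n}\int_0^\infty dT\,T^{N+n-3}e^{-T}\,E_n\Big[\Big(X+\frac{Ay}n\Big)^n\Phi_{k\sqrt{T/n}}(L_n)\Big]. \tag{13}
$$
Our main task is to show that, for a constant $B>0$ and all sequences $y_n\to y$ and $k^{(n)}\to k$,
$$
\kappa n^{-4}e^n\,E_n\Big[\Big(X+\frac{Ay_n}n\Big)^n\Phi_{k^{(n)}}(L_n)\Big]\longrightarrow Be^{Ay}\prod_{i=1}^NF(k_i). \tag{14}
$$
The proof will also give $\kappa n^{-4}e^nE_n|X|^n\to B$. We follow the general plan of Laplace approximations for occupation measures [14]. The additional difficulties are the zero modes, the infinite volume and the renormalization.

**Loops far from the classical solution.** Let $d$ be the bounded Lipschitz distance between probability measures, and let $\tau_a$ denote translation. Put $\tilde d(L)=\inf_ad(\tau_aL,\rho)$ and
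$$
\mathcal G=\{\tilde d(L_n)<\delta,\ |X-1|<\gamma\}.
$$
We claim that for all $\delta,\gamma>0$,
$$
\limsup_n\|X1_{\mathcal G^c}\|_n<1/e. \tag{15}
$$
By Minkowski's inequality, $\mathcal G^c$ then contributes nothing to (14).

We use the theorem of Mukherjee and Varadhan [15]. Probability measures modulo translations have a metric compactification. Its points are collections $\{u_j^2dx\}$, or more general collections of measures, each taken modulo translations and with total mass at most 1. The functional $\sum_j\iint V(x-x')\mu_j(dx)\mu_j(dx')$ is continuous on it for every continuous $V$ vanishing at infinity. The occupation measure of a free path obeys a large deviation principle there, with rate $\mathcal I=\sum_j\int|\nabla u_j|^2$ in our normalization. The rate is infinite if some component is not of the form $u_j^2dx$ with $u_j\in H^1$.

Let $\mathcal C$ be the closure of $\{\tilde d\ge\delta/2\}$. It does not contain $\rho$. Indeed, if $\mu_j\to\rho$ in the compactification, the law of the difference of two independent samples from $\mu_j$ converges weakly. Suitable translates of $\mu_j$ are therefore tight, and each of their limits is a translate of $\rho$.

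Extend $\mathcal E$ additively to collections, and let $\mathcal E_\epsilon$ be its analogue for $D_\epsilon$. By (11), $A\mathcal Ee^{-\mathcal I}\le\mathcal Ie^{-\mathcal I}\le1/e$, and the value $1/e$ is attained only at $\rho$. Sobolev's inequality gives
$$
0\le\mathcal E-\mathcal E_\epsilon\le\epsilon\sum_j\int u_j^4\le C\epsilon\,\mathcal I^2 .
$$
Thus $A\mathcal Ee^{-\mathcal I}$, taken as 0 where $\mathcal I=\infty$, is a uniform limit of upper semicontinuous functions. Its maximum $s_*$ on $\mathcal C$ is therefore less than $1/e$.

Put $X^\epsilon=AS_n^\epsilon/n^2=A\mathcal E_\epsilon(L_n)+O_\epsilon(1/n)$. By (5) and (6),
$$
\|X-X^\epsilon\|_n\le C\epsilon^{1/4},\qquad\|X\|_{2n}\le C.
$$
The loop on $[0,n-1]$ has density at most $n^2$ relative to a free path, and omitting the last time unit changes $L_n$ by $O(1/n)$ in total variation. Varadhan's upper bound gives $\limsup\|X1_{\tilde d\ge\delta}\|_n\le s_*+C\epsilon^{1/4}$, which is below $1/e$ for small $\epsilon$.

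It remains to treat the event $\{\tilde d<\delta,\ |X-1|\ge\gamma\}$. It suffices to prove (15) for small $\delta$. Choosing first $\epsilon$ and then $\delta$ small, we have $|X^\epsilon-1|<\gamma/2$ on this event for large $n$. Its probability is then at most $(C\epsilon^{1/4}/\gamma)^n$, and the Schwarz inequality completes the proof of (15).

**Separating the translations.** Define
$$
\eta=\sqrt n(L_n-\rho),\quad Z=\langle U,\eta\rangle,\quad Y=\langle\nabla U,\eta\rangle,\quad W^\epsilon=\frac A2\langle\eta,D_\epsilon\eta\rangle+A\kappa\log\epsilon, \tag{16}
$$
and $W=\lim_{\epsilon\to0}W^\epsilon$. Expanding the square gives the exact identity
$$
X=1+\frac Z{\sqrt n}+\frac Wn. \tag{17}
$$
Note that $\langle\nabla U,\rho\rangle=0$. We fix the position of the loop with the weight
$$
\theta(L)=1_{\{d(L,\rho)<\delta_1\}}\,e^{-n|\langle\nabla U,L\rangle|^2/2},\qquad J(L)=\int\theta(\tau_aL)\,d^4a.
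$$
The map $a\mapsto\langle\nabla U,\tau_a\rho\rangle$ vanishes at 0. Its derivative there is $-\omega$ times the identity, because $-\Delta U=Q^2$.

Take $\delta_1$ small and $\delta\ll\delta_1$. If $d(L,\rho)<\delta$, the integral $J(L)$ runs over a subset of a small ball that contains $\{|a|<\delta_1/2\}$. On that ball the map $a\mapsto\langle\nabla U,\tau_aL\rangle$ is $C^2$-close to the one for $\rho$. It therefore has a single nondegenerate zero, at distance $O(\delta)$ from 0. By Laplace's method, $n^2J$ is bounded away from zero on $\mathcal G$. Moreover $n^2J\to(2\pi)^2\omega^{-4}$ when $n\to\infty$ and $d(L,\rho)\to0$.

Choose a smooth $w\ge0$ of compact support with $\langle w,\rho\rangle=1$. Let $\nu_n$ be the measure on loops with arbitrary starting point $x_0$ given by
$$
\nu_n=w(x_0)\,d^4x_0\;e^{\int_0^n(U(x(t))-1)dt}\,\kappa n^{-2}E_n .
$$
Insert $\int\theta(\tau_aL_n)\,d^4a/J=1$ into the path integral. Invariance under shifts of the time origin lets us also insert $w(x_0)/\langle w,L_n\rangle$. Since $\int_0^n(U-1)dt=n+\sqrt nZ$, we obtain
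$$
\kappa n^{-4}e^nE_n[1_{\mathcal G}X^n\Phi_k]=\nu_n\Big[1_{\mathcal G}\,X^ne^{-\sqrt nZ}\,\frac{\theta(L_n)\,\Phi_k}{n^2J\,\langle w,L_n\rangle}\Big]. \tag{18}
$$
For small $\delta_1$ we have $\langle w,L_n\rangle\ge\frac12$ wherever $\theta>0$.

**Finitely many fluctuation modes.** For bounded $f$, the Feynman–Kac formula gives $\nu_n[e^{\int f(x(t))dt}]=\operatorname{Tr}(we^{-n(H-f)})$. For small $f$, the lowest eigenvalue of $H-f$ is
$$
e(f)=-\langle f,\rho\rangle-\langle f\chi,Rf\chi\rangle+O(\|f\|_\infty^3).
$$
The operator $e^{-(H-f)}w^{1/2}$ is Hilbert–Schmidt and depends continuously on $f$. Hence $e^{ne(f)}$ times the trace is bounded. By the spectral gap, it tends to 1 as $n\to\infty$ and $\|f\|_\infty\to0$.

It follows that $\nu_n[1]\to1$ and that $L_n\to\rho$ in probability. For finitely many $f$, jointly in law,
$$
\langle f,\eta\rangle\to\langle u_f,\zeta\rangle,\qquad u_f=\sqrt2\,R^{1/2}f\chi, \tag{19}
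$$
where $\zeta$ is white noise on $\chi^\perp$.

Let $\xi$ be a finite vector of such variables whose limiting covariance is the identity. Then $\nu_n[e^{z\cdot\xi}]\le C\exp[\frac12(1+C|z|/\sqrt n)|z|^2]$ as long as $|z|/\sqrt n$ is small. For small $\gamma$ and $|z|\le2\gamma\sqrt n$, Chebyshev's inequality gives
$$
\nu_n(\xi\in\text{unit cube about }z)\le Ce^{-(1-C\gamma)|z|^2/2+C|z|}. \tag{20}
$$

**The remaining modes.** Expanding $\sqrt A\,D_\epsilon^{1/2}\delta_x$ in a real orthonormal basis, write $AD_\epsilon(x-x')=\sum_if_i(x)f_i(x')$ with bounded Lipschitz functions $f_i$. Put
$$
W^{\epsilon,r}=\tfrac12\sum_{i\le r}\langle f_i,\eta\rangle^2+A\kappa\log\epsilon.
$$
The central estimate is that, under $\nu_n$ and for even $q\le n-2$,
$$
\|W-W^{\epsilon,r}\|_q\le q\Big(C\epsilon^{1/8}+C_\epsilon\alpha_r+C_\epsilon\frac qn\Big), \tag{21}
$$
where $\alpha_r\to0$ as $r\to\infty$ at fixed $\epsilon$.

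To prove it, consider a bounded continuous map $x\mapsto h_x$ into a real Hilbert space. Put $\bar h_x=h_x-\int h\rho$ and
$$
V_t=\frac12\Big\|\int_0^t\bar h_{x(s)}\,ds\Big\|^2-c_0t.
$$
The difference $W^{\epsilon'}-W^{\epsilon,r}$ is the sum of two terms of the form $V_n/n$:

(I) $\langle h_x,h_{x'}\rangle=A(D_{\epsilon'}-D_\epsilon)(x-x')$ and $c_0=A\kappa\log(\epsilon/\epsilon')$. Here we set $\alpha=\epsilon^{1/8}$.

(II) $h_x=(f_i(x))_{i>r}$ and $c_0=0$. Here we set $\alpha=\alpha_r=(\int\|\bar h_x\|^2\rho\,dx)^{1/2}$, which tends to 0 by dominated convergence.

First let $x(\cdot)$ be the stationary diffusion with path weight $\chi(x(0))\,e^{\int_0^t(U-1)}\chi(x(t))$. We show that for even $q\le t$,
$$
\|V_t\|_q\le Cq(q+\alpha t). \tag{22}
$$
The constant is absolute in case (I) and depends only on $\epsilon$ in case (II).

Let $a=a(\bar h_x)$ and $a^\dagger$ be annihilation and creation operators on $L^2(\mathbb R^4)\otimes\text{Fock space}$, with vacuum $\Omega$. Put $R_\lambda=(H+\lambda)^{-1}$. Wick's theorem and the Feynman–Kac formula give
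$$
\int_0^\infty e^{-\lambda t}\,\frac{EV_t^q}{q!}\,dt=\sum\big\langle\chi\Omega,\;R_\lambda v_1R_\lambda\cdots v_jR_\lambda\;\chi\Omega\big\rangle. \tag{23}
$$
The sum runs over all words of total degree $2q$ in the vertices $a$, $a^\dagger$ and $-c_0$, whose degrees are 1, 1 and 2. At most $q$ bosons occur in any term.

Write $R_\lambda=P/\lambda+R'_\lambda$. Combine every adjacent pair $aR'_\lambda a^\dagger$ with the counterterm into a single vertex of degree 2,
$$
\Sigma=aR'_\lambda a^\dagger-c_0.
$$
Then (23) becomes a sum of at most $C^q$ products of blocks $Pv_1R'_\lambda\cdots R'_\lambda v_jP$. The vertices are now $a$, $a^\dagger$ and $\Sigma$, and no block contains the adjacent pair $aR'_\lambda a^\dagger$. Centering gives $PaP=Pa^\dagger P=0$, so every block has degree at least 2.

Write $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$ and take $|\arg\lambda|\le3\pi/4$. In this sector $R'_\lambda$ is uniformly bounded, by the spectral gap. We claim that
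$$
\|\text{block of degree }j\|\le\alpha\,\big(C\langle\lambda\rangle^3\sqrt q\big)^j. \tag{24}
$$
In case (II) this is immediate: $a$ and $a^\dagger$ have norm at most $C_\epsilon\sqrt q$, while $aP$ and $a^\dagger P$ have norm at most $\alpha_r\sqrt{q+1}$.

In case (I), put $R_0=(1-\Delta)^{-1}$. The resolvent identity gives
$$
R'_\lambda=R_0+R_0\big[-P(1-\Delta)+(U-\lambda)(1-P)+(U-\lambda)R'_\lambda(U-\lambda)\big]R_0 .
$$
The bracket has norm at most $C\langle\lambda\rangle^2$. Hence $R'_\lambda$ maps the Sobolev space $H^{s-2}$ to $H^s$ with norm at most $C\langle\lambda\rangle^2$, for $0\le s\le2$. Therefore (24) follows from the bounds
$$
\|a\|_{H^{3/2}\to L^2},\ \|a^\dagger\|_{L^2\to H^{-3/2}}\le C\alpha\sqrt q,\qquad\|\Sigma\|_{H^{1/2}\to H^{-1/2}}\le C\alpha^2q\langle\lambda\rangle^2 . \tag{25}
$$
Indeed, every adjacent pair of vertices needs at most two derivatives from the resolvent between them, except for the excluded pair $aR'_\lambda a^\dagger$.

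We now verify (25). The centering terms act only on Fock space and have norm at most $C\sqrt{\epsilon q}$, so they may be omitted. We can take $h_x(k)=v(k)e^{-ikx}$, where
$$
v(k)^2=\frac A{(2\pi)^4}\,\frac{e^{-\epsilon'k^2}-e^{-\epsilon k^2}}{k^2}\le C\alpha^2\langle k\rangle^{-3/2},\qquad c_0=\int\frac{v^2}{k^2}\,d^4k.
$$
The bounds on $a$ and $a^\dagger$ follow from the Schwarz inequality and $\sup_p\int v^2\langle p-k\rangle^{-3}d^4k\le C\alpha^2$. They also control the part of $\Sigma$ that comes from $R'_\lambda-R_0$.

What remains is $aR_0a^\dagger-c_0$. As for the Nelson model [16], normal ordering splits it into a diagonal and an exchange term. The diagonal term is multiplication by
$$
\int v^2\big(\langle p-k\rangle^{-2}-k^{-2}\big)\,d^4k.
$$
Splitting the integral at $|k|=2\langle p\rangle$ bounds it by $C\alpha^2\langle p\rangle^{1/2}$. The exchange term has the matrix element
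$$
\int dp\,dk\,dk'\;v(k)v(k')\,\langle p\rangle^{-2}\,\big\langle a_{k'}\Psi(p+k),\,a_k\Psi'(p+k')\big\rangle .
$$
Apply the Schwarz inequality with the weights $(\langle p+k\rangle/\langle p+k'\rangle)^{\pm1/2}$. Hölder's inequality gives
$$
\sup_{p_1,p_2}\int v(k)^2\langle p_1-k\rangle^{-2}\langle p_2-k\rangle^{-1}d^4k\le C\alpha^2,
$$
since $\frac32+2+1>4$. Also $\int\|a_k\Psi\|^2dk\le q\|\Psi\|^2$. The matrix element is therefore at most $C\alpha^2q\|\Psi\|_{H^{1/2}}\|\Psi'\|_{H^{1/2}}$, which proves (25).

A term of (23) with $b$ blocks has $b\le q$ and carries the factor $\lambda^{-b-1}$. By (24), the whole sum is at most
$$
|\lambda|^{-1}\big(Cq\langle\lambda\rangle^6\big)^q\max(1,\alpha/|\lambda|)^q .
$$
For fixed $\epsilon'$, each term is analytic in the sector and is $O(|\lambda|^{-2})$ at infinity. We may thus invert the Laplace transform along the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge q/t$, joined by the arc $|\lambda|=q/t$. With $|\lambda|=uq/t$ we have $\langle\lambda\rangle\le2u$, and $\int_1^\infty e^{-uq/\sqrt2}u^{6q}du\le C^q$. Hence $EV_t^q\le q!\,C^q(q+\alpha t)^q$, which is (22).

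To pass to $\nu_n$, let $V[I]$ denote the same functional on the interval $I$. Then
$$
V[0,n]=V[0,n-1]+V[1,n]-V[1,n-1]+\Big\langle\int_0^1\bar h,\int_{n-1}^n\bar h\Big\rangle .
$$
On $[0,n-1]$, the density of $\nu_n$ relative to the stationary diffusion is $w(x)\,e^{-H}(x',x)/\chi(x)\chi(x')$, where $x$ and $x'$ are the endpoints. This density is bounded, because $w$ has compact support, $e^{-H}\le Cp_1$ as kernels, and $\chi\ge e^{-2}p_2*\chi$. The same holds on $[1,n]$ by time reversal. So (22) applies to the first three terms.

The last term is bounded by $C_\epsilon$ in case (II). In case (I) it is at most
$$
C+A\big(S([-1,1])-S([-1,0])-S([0,1])\big),
$$
with times taken modulo $n$. The kernel of $e^{-(n-2)H}$ is uniformly bounded, so the increments on $[-1,1]$ have bounded density relative to a free path. By (5), the last term has $L^q$ norm at most $Cq$. Dividing by $n$ and letting $\epsilon'\to0$ proves (21).

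**The Gaussian integral.** On $\chi^\perp$ define
$$
K_\epsilon=2R^{1/2}QD_\epsilon QR^{1/2},\qquad K=K_0. \tag{26}
$$
By (19), $W^{\epsilon,r}$ converges in law to $\frac12\langle\zeta,K_{\epsilon,r}\zeta\rangle+A\kappa\log\epsilon$. Here $K_{\epsilon,r}=\sum_{i\le r}u_{f_i}\otimes u_{f_i}$ increases to $K_\epsilon$, and $K_\epsilon$ increases to $K$.

By (21) with $q=2$ and Fatou's lemma, these limiting variables are Cauchy in $L^2$ as first $r\to\infty$ and then $\epsilon\to0$. Consequently $K$ is Hilbert–Schmidt, and
$$
\tau=\lim_{\epsilon\to0}\big(\operatorname{Tr}K_\epsilon+2A\kappa\log\epsilon\big) \tag{27}
$$
exists. By (21) again, $(W,Z,Y)$ converges jointly in law. The limit of $W$ is $W_\infty=\frac12{:}\langle\zeta,K\zeta\rangle{:}+\frac\tau2$, and we denote the other limits by $Z_\infty$ and $Y_\infty$.

On $\chi^\perp$ we have $1-K=R^{1/2}L_+R^{1/2}$. The second variation of (11) at fixed $\int u^2$ shows that $L_+\ge0$ on $\chi^\perp$, so $0\le K\le1$.

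The dilation mode $\Lambda Q=2Q+x\cdot\nabla Q$ is orthogonal to $Q$ and satisfies $L_+\Lambda Q=-2Q$. By (c), the kernel of $1-K$ is therefore spanned by the five orthogonal vectors $e_0=H^{1/2}\Lambda Q$ and $e_i=H^{1/2}\partial_iQ$. With $\mu_j$ denoting the eigenvalues of $K$, define the renormalized determinant
$$
\mathcal D=e^{5-\tau}\prod_{\mu_j<1}(1-\mu_j)e^{\mu_j}\ \in(0,\infty). \tag{28}
$$

Put $u_0=u_U$ and $u_i=u_{\partial_iU}$. For each of the five modes $f=\Lambda Q,\partial_iQ$ we have $\|H^{1/2}f\|^2=2\langle Qf,DQf\rangle$. Also $Q\Lambda Q=\frac12\operatorname{div}(xQ^2)$, where $xQ^2$ is a gradient, and $\langle U,Q\Lambda Q\rangle=A$ by scaling. This gives
$$
\|e_0\|^2=\frac{I_2}2,\quad\langle u_0,e_0\rangle=\sqrt{2A},\quad\|e_i\|^2=\frac{I_0}8,\quad\langle u_i,e_i\rangle=\sqrt{\frac2A}\,\frac{I_0}8 .
$$
The other overlaps vanish by parity. So the $5\times5$ matrix $\langle u_a,e_b\rangle/\|e_b\|$ has determinant $\omega^2(4A/I_2)^{1/2}\neq0$. Since $K$ is compact, there is an $s_0\in(0,1)$ with
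$$
K-\sum_{a=0}^4u_a\otimes u_a\le1-s_0 .
$$

To evaluate the Gaussian integral, replace $K$ by $tK$ with $t<1$. The rank-five perturbation multiplies the determinant by $\det(\delta_{ab}+\langle u_a,(1-tK)^{-1}u_b\rangle)$. As $t\uparrow1$, the pole of this factor cancels the five vanishing factors $1-t$. We find
$$
E\,e^{W_\infty-Z_\infty^2/2-|Y_\infty|^2/2}=\mathcal D^{-1/2}\,\omega^{-2}\Big(\frac{I_2}{4A}\Big)^{1/2}. \tag{29}
$$

**Passing to the limit.** By (17), $X^ne^{-\sqrt nZ}=\exp(W-Z^2/2+o(1))$ in probability, and $\nu_n(\mathcal G^c)\to0$. The integrand of (18) therefore converges in law to
$$
\frac{\omega^4}{(2\pi)^2}\,e^{W_\infty-Z_\infty^2/2-|Y_\infty|^2/2}\prod_iF(k_i).
$$
To take expectations, we bound the integrand in $L^\beta(\nu_n)$ for some $\beta>1$. Fix $\beta$ with $\beta^2(1-s_0)<1$, and put $b_0=2\beta^2/(\beta-1)$. The other parameters are chosen in the order $\epsilon,r,\gamma,\delta_1,\delta$.

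Let $\xi$ be a normalized vector, as in (20), that spans $Z$, $Y$ and the $\langle f_i,\eta\rangle$ with $i\le r$. Put $\mathcal R=W-W^{\epsilon,r}$. For small $\delta_1$ and large $n$, on the support of the integrand,
$$
|\xi|,\,|Z|\le\gamma\sqrt n,\qquad|W|\le2\gamma n,\qquad|\mathcal R|\le3\gamma n.
$$
For $u=X-1$ we have $\log(1+u)\le u-(1-2\gamma)u^2/2$ and $nu^2\ge Z^2-2\gamma|W|$. Since $K_{\epsilon,r}\le K$, the integrand is at most
$$
C'\exp\Big[\tfrac12(1-s_0+C'\gamma)|\xi|^2\Big]\,e^{2|\mathcal R|},
$$
where $C'$ multiplying $\gamma$ depends only on $\epsilon$ and $r$, and the prefactor is independent of $n$.

For small $\gamma$, summing (20) over unit cubes bounds the first exponential in $L^{\beta^2}$ on $\{|\xi|\le\gamma\sqrt n\}$. For the second, let $1\le t\le3\gamma n$ and use (21) with the even $q\in[2b_0t,2b_0t+2)$. This gives
$$
\nu_n(|\mathcal R|>t)\le\Big[3b_0\big(C\epsilon^{1/8}+C_\epsilon\alpha_r+9b_0C_\epsilon\gamma\big)\Big]^q\le e^{-2b_0t},
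$$
provided $\epsilon$ is small, then $r$ is large, and then $\gamma$ is small. Hence $\nu_n[e^{b_0|\mathcal R|};|\mathcal R|\le3\gamma n]$ is bounded. Hölder's inequality now gives the $L^\beta$ bound.

Finally, the factor $(1+Ay_n/nX)^n$ is bounded on $\mathcal G$ and tends to $e^{Ay}$ in probability. Together with (15), (18) and (29), this proves (14) with
$$
B=\frac{\omega^2}{(2\pi)^2}\Big(\frac{I_2}{4A\mathcal D}\Big)^{1/2}.
$$
Since $X>0$ on $\mathcal G$, the statement for $|X|^n$ follows as well.

**The large-order formula.** We now perform the proper-time integral in (13). Since $\|X\|_n\to1/e$, Minkowski's inequality gives, for large $n$ and all real $y$,
$$
\kappa n^{-4}e^nE_n|X+Ay/n|^n\le Ce^{3A|y|}.
$$
Under the normalized weight $T^{N+n-3}e^{-T}$, the ratio $T/n$ tends to 1, and its moments of any fixed real order stay bounded. So we may insert (14) with $y=\kappa\log M^2$.

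Now use Stirling's formula and $\Gamma(N+n-2)\sim n!\,n^{N-3}$, and restore $m$. *For every $N\ge2$, as $n\to\infty$,*
$$
\boxed{\;\Gamma_{N,n}(k)=C_*\Big(\frac Mm\Big)^{2\kappa A}m^{4-2N}\,\frac{n!\;n^{N+1/2}}{(Am^2)^n}\Big[\prod_{i=1}^NF(k_i/m)+o(1)\Big]\;} \tag{30}
$$
*uniformly on compact sets of Euclidean momenta with $\sum k_i=0$, where*
$$
C_*=\frac{\big(\int Q^4\big)^2\big(\int x^2Q^4\big)^{1/2}}{2\,(8\pi A)^{5/2}\,\mathcal D^{1/2}}. \tag{31}
$$
Here $Q$ solves (10), $A=\int Q^2$, $F$ is the Fourier transform of $Q^2/A$, and $\mathcal D$ is given by (26)–(28). Uniformity follows because (14) allows convergent sequences of momenta.

For the vacuum polarization we take $N=2$ and subtract at zero momentum:
$$
\Pi(k^2)=\Gamma_2(0)-\Gamma_2(k)=\sum_{n\ge0}g^{2n+2}\,\Pi_n(k^2).
$$
The first coefficient is the result of Ref. [1],
$$
\Pi_0(k^2)=\frac\kappa2\int_0^1dx\,\log\Big(1+\frac{k^2}{m^2}x(1-x)\Big).
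$$
At high orders, (30) gives
$$
\Pi_n(k^2)=C_*\Big(\frac Mm\Big)^{2\kappa A}\,\frac{n!\;n^{5/2}}{(Am^2)^n}\Big[1-F(k/m)^2+o(1)\Big]. \tag{32}
$$
The function $F$ is real, with $|F(k)|<1$ for $k\ne0$. So for each $k\neq0$ the coefficients are eventually positive and the series diverges. Its Borel transform in $g^2$ has radius of convergence exactly $Am^2$, whatever the value of $k\ne0$.

Equation (32) also bears on the spectral representation. At one loop,
$$
\Pi_0(s)=s\int\frac{\sigma(d\mu^2)}{s+\mu^2},\qquad s=k^2,
$$
with a positive measure $\sigma$ [1]. For any function $f$ of this form,
$$
s\,[f(2s)-f(s)]=\int\frac{\mu^2s^2\,\sigma(d\mu^2)}{(s+\mu^2)(2s+\mu^2)}
$$
is nondecreasing in $s$. For $f=1-F^2$, however, the left side is positive at small $s$ and tends to zero at large $s$, because $F$ decreases rapidly. Comparing two fixed values of $s$ in (32) excludes a positive $\sigma$ for large $n$. A negative $\sigma$ is excluded by the sign of $\Pi_n$. Thus *for all sufficiently large $n$, the coefficient $\Pi_n$ has no representation of this form with a spectral measure of one sign.*

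## 3 Conclusion

The single-particle path integral determines the quenched amplitudes of the $\psi^2\phi$ model at asymptotically high loop order, up to a factor $1+o(1)$ wherever the form factors do not vanish. The dominant loops have proper time close to $n/m^2$ and are distributed in space with density $Q^2$. Each external line then contributes one form factor. The same path integral is the Borel sum of the series at small imaginary coupling.

The results are restricted to one $\psi$ loop and to Euclidean momenta. We have obtained no rate for the error in (30), and have not evaluated $A$ or $\mathcal D$ numerically. The argument uses the fact that $g^2$ enters through the combination $g^2T$. It therefore does not extend directly to four-dimensional scalar QED, where the coupling is dimensionless.

## References

1. W. Dittrich, *Vacuum Polarization Using Quantum Mechanical Path Integrals*, hep-th/0005231.
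2. R. P. Feynman, Phys. Rev. **80** (1950) 440.
3. M. G. Schmidt and C. Schubert, *Worldline Green Functions for Multiloop Diagrams*, hep-th/9403158.
4. J. P. Edwards, C. M. Mata, U. Müller and C. Schubert, *New Techniques for Worldline Integration*, arXiv:2106.12071.
5. H. Gies, J. Sánchez-Guillén and R. A. Vázquez, *Quantum effective actions from nonperturbative worldline dynamics*, hep-th/0505275.
6. R. Rosenfelder and A. W. Schreiber, hep-th/0112212, Appendix A.
7. X. Chen and J. Rosen, *Large deviations and renormalization for Riesz potentials of stable intersection measures*, arXiv:0910.3371.
8. L. N. Lipatov, Sov. Phys. JETP **45** (1977) 216; E. Brézin, J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. D **15** (1977) 1544.
9. I. Moult and B. Wang, *Instanton Structure from 325-Loop 3D $\phi^3$ Perturbation Theory*, arXiv:2610.36025.
10. S. Breen, Commun. Math. Phys. **92** (1983) 179; J. Magnen and V. Rivasseau, ibid. **102** (1985) 59; J. Magnen, F. Nicolò, V. Rivasseau and R. Sénéor, ibid. **108** (1987) 257.
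11. Y. Hu, D. Nualart and J. Song, J. Funct. Anal. **255** (2008) 2507; G. A. Bley and L. E. Thomas, Commun. Math. Phys. **350** (2017) 79.
12. A. D. Sokal, J. Math. Phys. **21** (1980) 261.
13. J. Krieger, E. Lenzmann and P. Raphaël, arXiv:0808.2324; G. Chen, arXiv:1610.05503. The equality case of (11) uses the rearrangement argument of E. H. Lieb, Stud. Appl. Math. **57** (1977) 93.
14. E. Bolthausen, J.-D. Deuschel and Y. Tamura, Ann. Probab. **23** (1995) 236.
15. C. Mukherjee and S. R. S. Varadhan, *Brownian occupation measures, compactness and large deviations*, Ann. Probab. **44** (2016) 3934, arXiv:1404.5259.
16. J. Lampart and J. Schmidt, Commun. Math. Phys. **367** (2019) 629.
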